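\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbf{1}}
\DeclareMathOperator{\E}{{\bf E}}
\renewcommand{\P}{{\bf P}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\EQ}{\E_{\Q}}
\newcommand{\var}{\mathbf{var}\,}
\newcommand{\cov}{\mathbf{cov}}
\newcommand{\eee}{\mathcal{E}}
\newcommand{\fff}{\mathcal{F}}
\newcommand{\capa}{\mathrm{Cap}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Attractors of random exchange models:\\
exponential tails and their decay rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Consider agents at the sites of $\Z^d$ who repeatedly and
  simultaneously share their masses with their neighbours in i.i.d.\
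  random proportions. Dirichlet proportions lead to Gamma-distributed
  masses in the limit. How much of this survives for other
  proportions? We prove that the exponential tail does, in every
  dimension, under mild non-degeneracy conditions. This establishes the
  exponential law of large forces conjectured for the $q$-model of bead
  packs. It also refutes the mean-field prediction that the tail is
  lighter when the proportions are bounded away from one.

  On the line we find the exact decay rate for all strictly positive
  proportions. It equals $1/(\chi\theta)$, where $\chi$ is the
  asymptotic variance of the masses and $\theta$ is the largest fraction
  of its mass that a long block of agents can deliver to a single
  agent. In every higher dimension this formula can fail, even when the
  masses are uncorrelated.
\end{abstract}

\section{Introduction}

The exponential law is the most familiar outcome of sharing a conserved
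quantity at random. Exponential tails are seen in the energies of
molecules, in the gaps of a Poisson process and in the contact forces of
granular packings. A simple mechanism producing them is the \emph{random
exchange model}: at each step, every site of a lattice splits its mass
between its neighbours in random proportions, drawn independently of
everything else. On the line it describes the gaps of a point process
whose points jump to random positions between themselves and their right
neighbours~\cite{KG,MZ}.

Muratov and Zuyev~\cite{MZ} showed that this model has an attractor, a
fixed point $\tau$ to which i.i.d.\ square-integrable masses converge
weakly. For Dirichlet proportions it consists of independent Gamma
variables. In general it is only given as a limit of products of
infinite random matrices, and its components are dependent~\cite{SvL}.

The same attractor is the law of the normalised forces deep inside a
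bead pack in the \emph{$q$-model} of Liu et al.~\cite{Liu}. Coppersmith
et al.~\cite{Cop} solved this model for a family of Dirichlet
proportions. On the basis of simulations and of a mean-field
approximation, which treats neighbouring masses as independent, they
conjectured that the tail is exponential for almost all sharing
distributions. Claudin et al.~\cite[Eq.~(4)]{Cla} deduced from the same
approximation that this is not universal. If each of $N$ neighbours
receives a proportion at most $q_M<1$, they predict a tail
$\exp(-cu^\beta)$ with $\beta=\log N/\log(Nq_M)>1$. So is the
exponential tail a property of special sharing rules, or of random
sharing as such?

The answer is the latter. We show in Section~\ref{sec:tail} that the
tail lies between two exponentials for \emph{every} symmetric $q$-model
in any dimension, except when the proportions are constant or take only
the values $0$ and $1$. This is a case of a theorem on general
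finite-range models. The mean-field approximation misses the cheapest
way to produce a large mass, which is a slight bias of very many
proportions towards one site.

In Section~\ref{sec:line} we find the exact rate on the line. For
strictly positive proportions with a random drift, and unit mean mass,
\begin{equation}\label{eq:main}
  \lim_{u\to\infty}\frac1u\log\P(\tau_0>u)=-\frac1{\chi\theta}.
\end{equation}
Here $\chi=\sum_x\cov(\tau_0,\tau_x)$ has an explicit expression, and
$\theta\in(0,1]$ depends only on the support of the sharing
distribution. For instance, if the points of a renewal process are
repeatedly shifted by a proportion $b$ of the next gap, and $b$ is
\emph{any} random variable with values in $(0,1)$ and full support, then
the limiting gap has decay rate $\E b(1-b)/\var b$.
Section~\ref{sec:higher} shows that \eqref{eq:main} fails in higher
dimensions.

The variable $\tau_0$ is also the invariant density of the environment
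seen from a random walk in a space-time i.i.d.\ environment. In that
setting its square integrability and covariances are
known~\cite{JRS}, and the Dirichlet case is studied in~\cite{BHL}.
Polynomial moments are known for related ballistic walks in high
dimensions~\cite{BCR}. We know of no earlier proof of exponential bounds
beyond the explicitly solvable cases. We use the duality with the random
average process~\cite{BRS,FF}, and the entropy and corrector arguments
of hydrodynamic limits~\cite{KL}. The function $\lambda$
in~\eqref{eq:lambda} is the one suggested by the large deviation theory
of~\cite{BGL} and by the additivity argument of~\cite{CPM}. The main new
ingredient is an estimate of the capacity of the set where the dual
process is steep.

Throughout, $c$ and $C$ are positive constants which may change from
line to line, and $\ip\cdot\cdot$ and $\|\cdot\|$ are the scalar product
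and norm of $\ell^2(\Z^d)$. We write $H$ for the relative entropy of a
probability measure $\Q$ with respect to $\P$. We use the entropy
inequality
\begin{equation}\label{eq:ent}
  \EQ X\le H+\log\E e^X,
\end{equation}
its consequence $\P(E)\ge\exp\{-(H+\log2)/\Q(E)\}$, and the variational
formula $\log\E e^X=\sup_{\Q:H<\infty}(\EQ X-H)$ for $X\ge0$. Hoeffding's
lemma states that $\log\E e^{X}\le\E X+l^2/8$ if $X$ takes values in an
interval of length $l$.

\section{Random exchange model: exponential tails}
\label{sec:tail}

Fix a finite set $K\subset\Z^d$ with at least two points and a random
probability vector $\pi=(\pi_j)_{j\in K}$. The \emph{environment}
consists of independent copies $\pi(t,x)$ of $\pi$, for $t\ge1$ and
$x\in\Z^d$, and $\fff_t$ is generated by those with time index at most
$t$. Let $\Pi(t)$ be the stochastic matrix with entries
$\Pi_{x,x+j}(t)=\pi_j(t,x)$. One step of the exchange multiplies the row
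vector of masses by such a matrix. We write $\Pi^{(n)}$ for a product of
$n$ independent copies of $\Pi(1)$.

Put $p_j=\E\pi_j$ and $p_*=\min_jp_j$. The \emph{drift} is
$b=\sum_jj\pi_j$, with mean $v$ and covariance matrix $\Sigma$. We
always assume that the mass is really split:
\begin{quote}
  \textbf{(B1)} \emph{The graph on $K$ joining $i$ and $j$ when
  $\E\pi_i\pi_j>0$ is connected.}
\end{quote}

Each component of $\I\Pi(n)\cdots\Pi(1)$ is a non-negative martingale in
$n$. The limit $\tau=(\tau_x)$ is a translation invariant fixed point:
$\tau\Pi^{(n)}$ has the law of $\tau$ when $\Pi^{(n)}$ is independent of
$\tau$. This is the attractor of~\cite{MZ} for unit mean mass; the
identity $\E\tau_0=1$ follows from Lemma~\ref{lem:crude} below.

\paragraph{The dual process}
Given a finitely supported $h_0:\Z^d\to[0,1]$, define
\[
  h_{t+1}(x)=\sum_j\pi_j(t+1,x)\,h_t(x+j),\qquad M_t=\sum_xh_t(x).
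\]
Then $\max_xh_t(x)$ does not increase, and $M_t$ is a martingale with
limit $M_\infty=\sum_xh_0(x)\tau_x$. The \emph{quenched walk} jumps from
$(t,x)$ to $(t-1,x+j)$ with probability $\pi_j(t,x)$. In a fixed
environment, $h$ evaluated along this walk is a martingale. The
\emph{averaged walk} uses $p_j$ instead, and has transition operator
$Ph(x)=\sum_jp_jh(x+j)$. We call $y=x+vt$ the \emph{centred position} of
$(t,x)$.

For a function $h$, let $o(x)$ be its oscillation on $x+K$, and put
\[
  V(x)=\var\sum_j\pi_jh(x+j),\qquad
  D(x)=\sum_{\{i,j\}}\E(\pi_i\pi_j)\bigl(h(x+i)-h(x+j)\bigr)^2 .
\]
So $D(x)$ is the expected variance of $h(x+\cdot)$ under $\pi$. By (B1)
we can fix $\kappa>0$ such that $D\ge5\kappa o^2$ for all $h$. We write
$o_t,V_t,D_t$ when $h=h_t$, and set
\[
  M^*=\sup_tM_t,\qquad \Omega=\sum_{t,x}o_t(x)^2,\qquad
  F^f_{t+1}=f(h_{t+1})-Pf(h_t).
\]
Given $\fff_t$, the variables $F^f_{t+1}(x)$ are independent. If
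$f(0)=0$, their sum is the increment of $\sum_xf(h_t(x))$.

\begin{lemma}\label{lem:crude}
  We have $\E e^{\kappa M_\infty}\le e^{2\kappa M_0}$ and
  \[
    \P(M^*\ge u)\le e^{2\kappa M_0-\kappa u},\qquad
    \P(\Omega\ge u)\le e^{2\kappa M_0-\kappa^2u}.
  \]
  If $\max_xh_t(x)>\delta$, then $t\le8M^*\Omega/\delta^3$. In particular,
  $\max_xh_t(x)\to0$ almost surely.
\end{lemma}

\begin{proof}
  Take $f(u)=\kappa(u+u^2)$. Given $\fff_t$, the variable $F^f_{t+1}(x)$
  has mean $-\kappa D_t(x)$ and lies in an interval of length
  $3\kappa o_t(x)$. By Hoeffding's lemma,
  $\log\E[e^{F^f_{t+1}(x)}|\fff_t]\le-\kappa^2o_t(x)^2$. Hence
  \[
    \exp\Bigl\{\sum_xf(h_t(x))+\kappa^2\sum_{s<t}\sum_xo_s(x)^2\Bigr\}
  \]
  is a supermartingale. The three bounds follow from Fatou's lemma and
  the maximal inequality.

  If $\max h_t>\delta$, then $\max h_s>\delta$ for all $s\le t$. Start at
  a maximum of $h_s$ and make repeated steps $j-i$, for fixed distinct
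  $i,j\in K$. A value at most $\delta/2$ is reached within $2M^*/\delta$
  steps. By the Cauchy--Schwarz inequality,
  $\sum_xo_s(x)^2\ge\delta^3/(8M^*)$. Now sum over $s$.
\end{proof}

The next lemma says that the mass of a cube can be gathered near one
site at a cost proportional to the volume of the cube.

\begin{lemma}\label{lem:funnel}
  Let $\Sigma$ be non-singular. For each $\eta>0$ there are $r$ and $C$
  with the following property. For every $L\ge1$ there are $n$ and a cube
  $I$ of side $r$ such that, for all probability vectors $\nu$ on
  $\{1,\dots,L\}^d$,
  \[
    \P\bigl((\nu\Pi^{(n)})(I)\ge1-\eta\bigr)\ge e^{-CL^d}.
  \]
\end{lemma}

\begin{proof}
  We choose a large $a$, then a large integer $t_0$. Put
  \[
    T=d(L+1)^2+t_0,\qquad r_t=a\sqrt t\,\min(t,T/t)^{1/8}.
  \]
  Define a product measure $\Q$ as follows. At each point $(t,x)$ with
  $t_0<t\le T$ and centred position $|y|\le r_t$, multiply the law of
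  $\pi(t,x)$ by the density $1-t^{-1}y\cdot\Sigma^{-1}(b-v)$. This
  density is positive if $t_0$ is large, because
  $r_t/t\le at^{-3/8}$. It changes the mean drift to $v-y/t$, and its
  entropy is at most $C|y|^2/t^2$. Since $(d+2)/8<d/2$,
  \[
    H\le C\sum_{t\le T}\frac{r_t^{d+2}}{t^2}
    \le Ca^{d+2}\sum_{t\le T}t^{d/2-1}(T/t)^{(d+2)/8}\le C'L^d .
  \]

  Translate the cube so that its centred positions at time $T$ satisfy
  $|y|\le\sqrt T$. Let $Y_t$ be the centred position of the walk started
  from $\nu$ at time $T$, averaged over $\Q$. Stop it when $|Y_t|>r_t$.
  Until then $Y_t/t$ is a martingale as $t$ decreases, and the stopped
  martingale has second moment at most $C/t$ at time $t$. By Doob's
  inequality, the probability of stopping during $[t,2t)$ is at most
  $Ca^{-2}\min(t,T/t)^{-1/4}$. The sum over dyadic $t$ is at most
  $Ca^{-2}$, which we make less than $\eta/2$.

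  Thus the $\Q$-expected mass outside $\{|y|\le at_0\}$ at time $t_0$ is
  at most $\eta/2$. With $\Q$-probability at least $1/2$ this mass is at
  most $\eta$, and the entropy bound finishes the proof.
\end{proof}

\begin{theorem}\label{th:tail}
  Assume \textup{(B1)}.
  \begin{enumerate}[(i)]
  \item For all $u$, $\P(\tau_0>u)\le e^{-\kappa(u-2)}$.
  \item If $\Sigma$ is non-singular, then $\P(\tau_0>u)\ge e^{-Cu}$ for
    some $C$ and all large $u$.
  \item If $\Sigma$ is singular, $K$ lies in no affine hyperplane and
    all $\pi_j$ are bounded away from zero, then
    $\E e^{s\tau_0}<\infty$ for every $s$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Part (i) is Lemma~\ref{lem:crude} with $h_0=\I_{\{0\}}$.

  For (ii), the Paley--Zygmund inequality and (i) show that a cube of
  side $L$ carries mass at least $L^d/2$ with probability at least $c$.
  Condition on $\tau$ and apply Lemma~\ref{lem:funnel}, with $\eta=1/2$,
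  to an independent $\Pi^{(n)}$. As $\tau$ is a fixed point, a cube of
  side $r$ carries mass at least $L^d/4$ with probability at least
  $ce^{-CL^d}$. By translation invariance,
  $\P(\tau_0\ge cL^d)\ge ce^{-CL^d}$ for all $L$.

  For (iii), let $e$ be a unit vector with $\Sigma e=0$. In almost every
  environment, the $e$-component $Y$ of the centred position of the
  quenched walk is a martingale. Its increments are bounded, and their
  conditional variances are bounded below. Such martingales cannot
  concentrate at a point (cf.~\cite{GPZ}), as we now check. Take
  $h_0=\I_{\{0\}}$, and let $\bar h_n$ be the essential supremum of
  $\max_xh_n(x)$. After $N$ steps from any point, $|Y|\ge c\sqrt N$ with
  probability at least $c$, by the Paley--Zygmund inequality. From
  there, $Y$ is at $0$ after $n$ more steps with probability at most
  $Cn/N$. So $\bar h_{N+n}\le(1-c)\bar h_n+Cn/N$. Letting $N$, and then
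  $n$, tend to infinity gives $\bar h_n\downarrow0$. Since $M_n$ is
  bounded, Lemma~\ref{lem:crude} applied to $h_n/\bar h_n$ from time $n$
  onwards gives $\E e^{\kappa\tau_0/\bar h_n}<\infty$.
\end{proof}

The $q$-model with $N=d+1$ lower neighbours has
$K=\{0,e_1,\dots,e_d\}$ and an exchangeable $\pi$. Each layer adds a
unit weight to every bead. The forces at depth $n$, divided by $n$,
therefore have the law of a Ces\`aro mean of the martingales defining
$\tau$, and converge in law to $\tau$.

\begin{corollary}
  In the $q$-model, suppose that $\pi$ is neither constant nor almost
  surely $\{0,1\}$-valued. Then
  $e^{-Cu}\le\P(\tau_0>u)\le e^{-cu}$ for all large $u$. Indeed,
  exchangeability makes all $\E\pi_i\pi_j$ positive and $\Sigma$
  non-singular.
\end{corollary}

\section{Exchange on the line: the decay rate}
\label{sec:line}

In this section $d=1$, $K=\{0,\dots,m\}$, the drift $b$ is not constant,
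and
\begin{quote}
  \textbf{(B2)} \emph{Almost surely, $\pi_j>0$ for all $j\in K$.}
\end{quote}
No quantitative lower bound on the $\pi_j$ is needed. We write
$\nabla h(x)=h(x+1)-h(x)$, so that
$\|\nabla h\|^2\le\sum_xo(x)^2\le m^2\|\nabla h\|^2$.

\paragraph{The two constants}
Let $\theta$ be the supremum of those $\vartheta\ge0$ such that, for
every $r$, there are $n$ and $x_0$ with
\begin{equation}\label{eq:theta}
  \P\bigl(\Pi^{(n)}_{x,0}\ge\vartheta
  \text{ for all }x\in[x_0,x_0+r]\bigr)>0 .
\end{equation}

To define $\chi$, let $\int$ denote the average over the circle $|z|=1$,
and put
\[
  \phi(z)=\E\Bigl|\sum_j\pi_jz^j\Bigr|^2,\quad
  \psi(z)=\Bigl|\sum_jp_jz^j\Bigr|^2,\quad
  \rho=\frac{\phi-\psi}{1-\psi},\quad S=\frac{\rho}{1-\int\rho}.
\]
Both $1-\phi$ and $1-\psi$ are products of $|1-z|^2$ and a strictly
positive trigonometric polynomial. So $\rho$ is smooth, invariant under
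$z\mapsto\bar z$, and $0\le\rho<1$. We set
\begin{equation}\label{eq:chi}
  \chi=S(1)=\frac{\var b}{(1-\int\rho)\sum_jp_j(j-v)^2}>0 .
\end{equation}

For a function $B$ on the circle let $J_B(h)=\int B|\hat h|^2$, where
$\hat h(z)=\sum_xh(x)z^x$. We have $\sum_xV(x)=J_{\phi-\psi}(h)$ and
$\sum_xD(x)=J_{1-\phi}(h)$. If $h'=\Pi(1)h$, independence of the rows
gives $\E|\hat h'|^2=\psi|\hat h|^2+\sum_xV(x)$. Therefore
\begin{equation}\label{eq:J}
  J_B(h)-\E J_B(h')
  =\int\Bigl[B(1-\psi)-(\phi-\psi)\textstyle\int B\Bigr]|\hat h|^2 .
\end{equation}
This equals $\sum_xV(x)$ for $B=S$, and $\sum_xD(x)$ for $B=1$. In
particular, $M_t^2+J_S(h_t)$ is a martingale. By Lemma~\ref{lem:crude},
$S$ is thus the spectral density of $\tau$, and
$\chi=\sum_x\cov(\tau_0,\tau_x)$.

The proof of \eqref{eq:main} uses the function
\begin{equation}\label{eq:lambda}
  \lambda(s)=-\chi^{-1}\log(1-\chi s),\qquad 0\le s<1/\chi,
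\end{equation}
which solves $\lambda''=\chi(\lambda')^2$. Where $h_t$ is nearly flat,
this equation makes $\exp\sum_x\lambda(sh_t(x))$ nearly a martingale. The
difficulty lies in the points where $h_t$ is steep. We remove them at a
price proportional to their capacity, and show that this capacity is
small with superexponential probability.

\paragraph{Capacity}
Put $\eee(\xi,w)=\ip\xi w-\ip{P\xi}{Pw}$. This is the sum over $x$ of the
covariances of $\xi(x+\cdot)$ and $w(x+\cdot)$ under $p$, so
$\eee(\xi,\xi)$ is comparable to $\|\nabla\xi\|^2$. For finitely
supported $\xi_t$ and arbitrary $w_t$, summation by parts gives
\begin{multline}\label{eq:parts}
  \sum_{t<T}\ip{P\xi_t}{w_{t+1}-Pw_t}=\ip{\xi_T}{w_T}-\ip{\xi_0}{w_0}\\
  +\sum_{t<T}\ip{P\xi_t-\xi_{t+1}}{w_{t+1}}+\sum_{t<T}\eee(\xi_t,w_t).
\end{multline}

Given finite sets $A_t\subset\Z$, $t\ge0$, let $\sigma_t(x)$ be the
probability that the averaged walk from $(t,x)$ visits a point $(s,x')$
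with $x'\in A_s$, $0\le s\le t$. Then $\sigma_t=P\sigma_{t-1}+k_t$ with
$\sigma_{-1}=0$ and $k_t\ge0$. The \emph{capacity} of $(A_t)$ is
\[
  \capa=\lim_{t\to\infty}\sum_x\sigma_t(x)=\sum_{t,x}k_t(x).
\]
It is monotone and subadditive in the set. By Doob's inequality, a
space-time box of duration at most $\ell^2$ and of width at most $3\ell$
in the centred coordinate has capacity at most $C_0\ell$, for
$\ell\ge1$. From $\sigma_t^2\le(P\sigma_{t-1})^2+2k_t$ we get
$\sum_t\eee(\sigma_t,\sigma_t)\le2\,\capa$, and hence
\begin{equation}\label{eq:sigma}
  \sum_t\bigl(\|\nabla\sigma_t\|^2+\|\sigma_t-\sigma_{t-1}\|^2\bigr)
  \le C\,\capa .
\end{equation}

We first show that fast transport of mass is expensive. This is where
(B2) is used.

\begin{lemma}\label{lem:fast}
  For all $\delta,\omega>0$ there is $c_*\in(0,1)$ such that the
  following holds for all large $\ell$, all $(t,x)$ and all
  $s\le\min(t,c_*\ell^2)$. With $\P$-probability at least
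  $1-e^{-\omega\ell}$, the quenched walk from $(t,x)$ has probability at
  most $\delta$ of changing its centred position by more than $\ell$
  within $s$ steps.
\end{lemma}

\begin{proof}
  \textit{One site.} We claim that there is $c_1>0$ such that, for every
  $W\ge1$ and all sufficiently small $\alpha>0$, the following holds. If
  $u\in[0,W+1]^K$ has oscillation $o$, and
  $Y=-\alpha\log\sum_j\pi_je^{-u_j/\alpha}$, then
  \begin{equation}\label{eq:site}
    \log\E e^{Y}-\sum_jp_ju_j\le-c_1\min(o^2,o).
  \end{equation}
  We may assume $\min u_j=0$, so $0\le Y\le o$. Put
  $\bar u=\sum_j\pi_ju_j$ and $\pi_*=\min_j\pi_j$. Then
  $\bar u\ge\pi_*o$, and
  \[
    e^{(\bar u-Y)/\alpha}=\sum_j\pi_je^{(\bar u-u_j)/\alpha}
    \ge1+\pi_*\bigl(e^{\bar u/\alpha}-1-\bar u/\alpha\bigr).
  \]
  So $\E(\bar u-Y)\ge c\,o^2/\max(\alpha,o)$, with $c$ depending only on
  the law of $\pi$. When $\max(\alpha,o)\le c$, Hoeffding's lemma bounds
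  the left side of \eqref{eq:site} by $-7o^2/8$. When $o>c$, use
  $Y\le\min(W+1,-\alpha\log\pi_*)$. By (B2) and dominated convergence,
  $\log\E e^Y\le cp_*/2$ for small $\alpha$, whereas
  $\sum_jp_ju_j\ge p_*o$. This proves \eqref{eq:site}.

  \textit{One strip.} Consider the strip $|y-y_0|<r$ at times
  $0\le t\le T$; we measure $y$ from $y_0$. Let $\zeta_t(x)$ be the
  quenched probability that the walk from $(t,x)$ stays in the strip
  down to time $0$. Call the strip \emph{slippery} if
  $\zeta_t(x)\le\eps$ at some point with $|y|\le m$. We show that, given
  $\omega$, there are $\eps,c_2>0$ such that
  \begin{equation}\label{eq:slip}
    \P(\text{slippery})\le e^{-\omega r}
    \quad\text{for large $r$ and $T\le c_2r^2$.}
  \end{equation}

  Take $W$ large and $\alpha\le1/2$ as in \eqref{eq:site}. Define $\eps$
  by $(1+\eps)/(3\eps)=e^{W/\alpha}$, and put
  \[
    w_t=\alpha\log\frac{1+\eps}{\zeta_t+\eps}\in[0,W+1],\qquad
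    F_{t+1}=w_{t+1}-Pw_t .
  \]
  Then $w_0=0$ in the strip, and $w\ge W$ where $\zeta\le2\eps$. Let
  $d_t(x)=\min(o^2,o)$, with $o$ the oscillation of $w_t$ on $x+K$. By
  \eqref{eq:site}, Jensen's inequality and independence,
  \begin{equation}\label{eq:weights}
    \E\exp\sum_{t<T}\ip{a_{t+1}}{F_{t+1}+c_1d_t}\le1
  \end{equation}
  for any $\fff_t$-measurable weights $a_{t+1}\in[0,1]$ supported in the
  strip.

  First take for $a_t$ the piecewise linear function of $y$ which is $1$
  for $|y|\le3r/4$ and $0$ for $|y|\ge7r/8$. The centred averaged walk
  has mean zero, so $a_t-P^*a_{t+1}$ vanishes except near four corners,
  and has $\ell^1$-norm at most $C/r$. Summing by parts,
  $\sum_{t<T}\ip{a_{t+1}}{F_{t+1}}\ge-CWT/r\ge-r$ if $c_2$ is small. Hence
  \begin{equation}\label{eq:Delta}
    \E e^{c_1\Delta}\le e^r,\qquad
    \Delta:=\sum_{t<T}\ip{a_{t+1}}{d_t}.
  \end{equation}

  Next, put a particle at each site with $|y|\le r/2$ at time $0$.
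  Independently of the environment, a particle jumps from $(t,x)$ to
  $(t+1,x-j)$ with probability $p_j$. It is killed on reaching a point
  with $|y|>r/2$ or $w\ge W$. Let $\xi_t\le1$ be the expected density of
  living particles given the environment; it is $\fff_t$-measurable. Let
  $\mathcal N$ be the corresponding expected number killed on
  $\{w\ge W\}$. Since $0\le\xi_{t+1}\le P\xi_t$, we have
  $\sum_t\eee(\xi_t,\xi_t)\le r+1$. Also $\beta o\le\beta^2+\min(o^2,o)$
  for $\beta\in[0,1]$. Thus
  $\sum_{t<T}|\eee(\xi_t,w_t)|\le Cr+\Delta$, and \eqref{eq:parts} gives
  \begin{equation}\label{eq:killed}
    W\mathcal N\le\sum_{t<T}\ip{P\xi_t}{F_{t+1}}+\Delta+Cr,
  \end{equation}
  where $C$ does not depend on $W$.

  Suppose that the strip is slippery. Along the quenched walk stopped on
  exit, $\zeta$ is a martingale. By the maximal inequality there is a
  trajectory $\gamma$ from $|y|\le m$ on which $\zeta\le2\eps<1$. It must
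  leave the strip by time $0$, say on the right. For small $c_2$, the
  expected number of particles which, without killing, stay in
  $m<y<r/2$ up to time $T$ is at least $r/4$. Each such particle $X$
  crosses $\gamma$: for some $t$ we have $X_t<\gamma_t$ and
  $X_{t+1}\ge\gamma_{t+1}$. This implies $X_t-\gamma_{t+1}\in K$. At the
  first time when $X_t-\gamma_{t+1}\in K$, the particle lands on $\gamma$
  with probability at least $p_*$. Therefore $\mathcal N\ge p_*r/4$. An
  exit on the left is treated in the same way.

  For large $W$, one of the first two terms on the right of
  \eqref{eq:killed} is then at least $Wp_*r/16$. By \eqref{eq:Delta}, and
  \eqref{eq:weights} with weights $P\xi_t$, this has probability at most
  $e^{-\omega r}$ once $W$ is large enough. This proves \eqref{eq:slip}.

  \textit{Many strips.} Shift time so that $t=s$. Choose $n$ with
  $(1-\eps)^{n/2}\le\delta/2$, and put $r=\ell/(4n)$ and
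  $c_*=c_2/(16n^2)$. Consider the disjoint strips with axes at distances
  $3r,6r,\dots,3nr$ to the right of the starting point. To move by more
  than $\ell$ to the right, the walk must come within $m$ of each axis in
  turn and then leave that strip. By the strong Markov property, this
  has quenched probability at most $\delta/2$ unless at least $n/2$ strips
  are slippery. The strips are independent, so the latter event has
  probability at most $2^ne^{-\omega\ell/8}$. The left side is treated
  likewise. As $\omega$ is arbitrary, the lemma follows.
\end{proof}

From now on, $h_0$ is the indicator of an interval of at most $L$ sites.
Call $(t,x)$ \emph{steep} if $|\nabla h_t(x)|>\delta$.

\begin{lemma}\label{lem:cap}
  Fix $\delta,R',\omega,\eta>0$. Let $A_t$ consist of the sites within
  distance $R'$ of a steep point at time $t$. For all large $L$,
  \[
    \P(\capa\ge u)\le e^{-\omega u}\qquad\text{for all }u\ge\eta L .
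  \]
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:crude} there is $a$ such that $M^*,\Omega\le au$
  outside an event of probability $e^{-2\omega u}$. We work off this
  event. By the same lemma, for large $u$ all steep points lie in a
  deterministic set of at most $u^7$ points.

  Take $c_*$ from Lemma~\ref{lem:fast} with parameters $\delta/4$ and
  $\omega_1=144C_0\omega$. For a scale $\ell\in[\sqrt u,u]$ put
  $T=\lfloor c_*\ell^2/2\rfloor$. Divide space-time into cells
  \[
    \{nT\le t<(n+1)T,\quad i\ell\le y<(i+1)\ell\}.
  \]
  A cell is \emph{active} if it contains a steep point. It is \emph{fast}
  if it contains a point $(t,x)$ such that the quenched walk from $(t,x)$
  or $(t,x+1)$ changes its centred position by more than $\ell$, within
  $\min(t,2T)$ steps, with probability greater than $\delta/4$. Let
  $U_\ell$ and $N_\ell$ be the numbers of active cells which are fast and
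  not fast, respectively. For large $u$, subadditivity gives
  \begin{equation}\label{eq:cover}
    \capa\le C_0\ell(U_\ell+N_\ell).
  \end{equation}

  A cell is fast with probability at most $2\ell^3e^{-\omega_1\ell}$.
  These events are independent for cells with the same $n$ modulo $3$
  and the same $i$ modulo $4$. At most $u^7$ given cells can be active.
  A union bound shows that $U_\ell\ge k$ has probability at most
  $e^{-\omega_1\ell k/24}$. So $C_0\ell U_\ell\ge u/3$ has probability at
  most $e^{-2\omega u}$.

  Now let a cell be active and not fast, with a steep point at time $t$.
  Apply the martingale property of $h$ to the two walks started at the
  ends of the steep bond. It shows that $h_s$ has oscillation greater
  than $\delta/2$ on the \emph{window} $(i-1)\ell\le y\le(i+3)\ell$, for
  every $s\ge0$ in $[t-2T,t]$. Let $n_s(\ell)$ count the windows with such
  an oscillation at time $s$. Use $s=0$ for the cells with $n=0$, and all
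  $s\in[(n-1)T,nT)$ for the others. This gives
  \begin{equation}\label{eq:slow}
    N_\ell\le C+T^{-1}\sum_sn_s(\ell).
  \end{equation}

  For a single scale \eqref{eq:slow} is not enough, but its sum over
  scales costs no more. We claim that, for $\ell$ running through the
  scales $2^k\lceil\sqrt u\rceil$,
  \begin{equation}\label{eq:scales}
    \sum_\ell n_s(\ell)/\ell\le C\delta^{-2}\|\nabla h_s\|^2 .
  \end{equation}
  Interpolate $h_s$ linearly. Starting to the left of its support, cut
  the line each time the function has changed by $\delta/8$ since the
  last cut. If the bounded pieces have lengths $l_1,l_2,\dots$, then
  $\sum_i\delta^2/(64l_i)\le\|\nabla h_s\|^2$. A window with oscillation
  greater than $\delta/2$ contains a whole piece. The $i$th piece lies in
  at most five windows of each scale $\ell\ge l_i/4$, and in none of the
  smaller ones. So it contributes at most $40/l_i$ to the left side
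  of~\eqref{eq:scales}, proving the claim.

  Average \eqref{eq:cover} over the first $J$ of these scales. By
  \eqref{eq:slow} and \eqref{eq:scales},
  \[
    \capa\le C_0\max_\ell\ell U_\ell+C2^J\sqrt u
    +\frac{C\Omega}{Jc_*\delta^2}.
  \]
  Fix $J$ so that the last term is at most $u/3$. For large $u$ the
  middle term is also at most $u/3$. Hence
  $\P(\capa\ge u)\le(J+1)e^{-2\omega u}\le e^{-\omega u}$.
\end{proof}

\paragraph{The corrector}
Fix $f\in C^3[0,1]$ with $f(0)=0$; constants may now depend on $f$. For
an integer $N\ge1$ put $R=N+m+1$. Take the sets $A_t$ of
Lemma~\ref{lem:cap} with $R'=R+m$, and define the $\fff_t$-measurable
weights
\[
  g_t=1-P\sigma_t\in[0,1].
\]
If $g_t(x)>0$, then $|\nabla h_t|\le\delta$ within distance $R$ of $x$.

We call a quantity \emph{negligible} if, for each $\eta>0$, its absolute
value is at most $\eta(H+L)$ once $N$ is large, then $\delta$ is small,
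and then $L$ is large. The bound must hold for all $\Q$ with $H<\infty$.
If the quantity involves a time horizon $T$, it must hold for all large
$T$, depending on $\Q$.

By \eqref{eq:ent} and Lemma~\ref{lem:crude},
$\EQ(M^*+\Omega)\le C(H+L)$. By \eqref{eq:ent} and Lemma~\ref{lem:cap},
both $\EQ\capa$ and $\EQ\sqrt{\capa\cdot\Omega}$ are negligible, even after
multiplication by a constant $C_N$ depending on $N$. Taking $\xi=\sigma$
and $w=f(h)$ in \eqref{eq:parts}, and using \eqref{eq:sigma}, we see that
\begin{equation}\label{eq:cut}
  \EQ\sum_{t<T}\ip{P\sigma_t}{F^f_{t+1}}\quad\text{is negligible.}
\end{equation}

For $m=1$ one has $V=\chi D$ identically. In general this holds on
average, in the following sense.

\begin{lemma}\label{lem:corr}
  Put $a_t=g_tf'(h_t)^2$. Then $\EQ\sum_{t<T}\ip{a_t}{V_t-\chi D_t}$ is
  negligible.
\end{lemma}

\begin{proof}
  The function $(S-\chi)/|1-z|^2=\sum_n\beta_nz^n$ is smooth, so
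  $\eps_N=\sum_{|n|>N}|\beta_n|$ tends to zero. Put
  \[
    c_t(x)=\sum_{|n|\le N}\beta_n\nabla h_t(x)\nabla h_t(x+n),\qquad
    r_t=V_t-\chi D_t-c_t+\E[c_{t+1}|\fff_t].
  \]
  Then $r_t(x)$ is a fixed symmetric quadratic form in the gradients of
  $h_t$ within distance $R$ of $x$. Collecting its coefficients along
  diagonals gives
  \[
    \sum_xr_t(x)=\sum_{x,n}d_n\nabla h_t(x)\nabla h_t(x+n).
  \]
  By \eqref{eq:J} and the sentence after it, the left side equals the
  expression \eqref{eq:J} with $h=h_t$ and
  $B=|1-z|^2\sum_{|n|>N}\beta_nz^n$. As $(\phi-\psi)/|1-z|^2$ is a
  trigonometric polynomial, it follows that
  $\sum_n|d_n|\le C\eps_N$.

  Let $e_t(x)=\sum_{|x'-x|\le R}|\nabla h_t(x')|^2$, and let
  \[
    \Delta_t(x)=\max_{|x'-x|\le R}|a_t(x')-a_t(x)|+|a_t(x)-a_{t-1}(x)|,
  \]
  with the last term omitted for $t=0$. Where $g$ is positive, $h$ changes
  by at most $R\delta$ over the displacements involved here. Thus
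  $\Delta_t$ is at most $C_N\delta$ plus $C$ times the corresponding
  differences of $g$. Since $e_t\le2R+1$, \eqref{eq:sigma} and the
  Cauchy--Schwarz inequality give
  \begin{equation}\label{eq:var}
    \sum_t\ip{\Delta_t}{e_t}\le
    C_N\bigl(\delta\Omega+\sqrt{\capa\cdot\Omega}\bigr).
  \end{equation}
  So this sum has negligible expectation.

  We now write
  \[
    V_t-\chi D_t=r_t+(c_t-c_{t+1})+(c_{t+1}-\E[c_{t+1}|\fff_t])
  \]
  and treat the three terms. In each monomial of $r_t(x)$, move the
  weight $a_t$ from $x$ to the site of the first gradient. This gives
  \[
    |\ip{a_t}{r_t}|\le C\eps_N\|\nabla h_t\|^2+C_N\ip{\Delta_t}{e_t},
  \]
  whose sum over $t$ has negligible expectation.

  Summation by parts in time bounds $|\sum_{t<T}\ip{a_t}{c_t-c_{t+1}}|$
  by $C_N$ times the sum of \eqref{eq:var}, $\|\nabla h_0\|^2\le2$ and
  $\|\nabla h_T\|^2$. The expectation of the last term tends to zero as
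  $T\to\infty$, because $\EQ\Omega<\infty$.

  Finally, put $Y_t=a_t(c_{t+1}-\E[c_{t+1}|\fff_t])$. Given $\fff_t$,
  the $Y_t(x)$ are centred, independent along residue classes modulo
  $2R+1$, and satisfy $Y_t(x)^2\le C_N\delta^2e_t(x)$. By H\"older's
  inequality and Hoeffding's lemma,
  \[
    \E\exp\sum_{t<T}\sum_x\bigl(\pm\delta^{-1}Y_t(x)-C_Ne_t(x)\bigr)\le1 .
  \]
  Then \eqref{eq:ent} gives
  $|\EQ\sum_{t<T}\sum_xY_t(x)|\le\delta(H+C_N\EQ\Omega)$, which is
  negligible.
\end{proof}

We can now identify the rate.

\begin{theorem}\label{th:rate}
  Let $d=1$ and $K=\{0,\dots,m\}$. Assume \textup{(B2)} and that the
  drift is not constant. Then $\theta>0$ and
  \[
    \lim_{u\to\infty}\frac1u\log\P(\tau_0>u)=-\frac1{\chi\theta},
  \]
  with $\theta$ and $\chi$ given by \eqref{eq:theta} and \eqref{eq:chi}.
\end{theorem}

\begin{proof}
  \textit{The basic identity.} Suppose that $f'(0)=s>0$, and that
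  \begin{equation}\label{eq:ode}
    f''=\chi(f')^2\quad\text{at }h_t(x)\text{ whenever }g_t(x)>0 .
  \end{equation}
  Write $F=F^f_{t+1}(x)$, $g=g_t(x)$ and $o=o_t(x)$, and evaluate the
  derivatives of $f$ at $h_t(x)$. Given $\fff_t$, Taylor's formula shows
  that $|F|\le Co$, and that $F$ has mean $-f''D_t/2+O(o^3)$ and variance
  $(f')^2V_t+O(o^3)$. If $g>0$, then $o\le m\delta$. So by \eqref{eq:ode},
  \[
    \log\E[e^{gF}|\fff_t]=\tfrac12g(f')^2(V_t-\chi D_t)
    -\tfrac12g(1-g)(f')^2V_t+O(\delta o^2).
  \]
  Put $Z_T=\sum_{t<T}\sum_x\bigl(gF-\log\E[e^{gF}|\fff_t]\bigr)$. Then
  $e^{Z_T}$ is a martingale with mean one. Split $F=gF+(P\sigma_t)F$, sum
  over $t<T$ and $x$, and use \eqref{eq:cut} and Lemma~\ref{lem:corr}. Up
  to a negligible error,
  \begin{equation}\label{eq:star}
    \EQ\sum_xf(h_T(x))=\sum_xf(h_0(x))+\EQ Z_T
    -\tfrac12\EQ\sum_{t<T}\sum_xg(1-g)(f')^2V_t .
  \end{equation}
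  As $T\to\infty$, the left side tends to $s\EQ M_\infty$. This follows
  from $\max h_T\to0$ and dominated convergence, since $\EQ M^*<\infty$.

  By \eqref{eq:ent}, $\EQ Z_T\le H$. Hence
  $s\EQ M_\infty\le\sum_xf(h_0(x))+H+\eta(H+L)$ for all $\Q$ of finite
  entropy, once $L$ is large. The variational formula gives
  \begin{equation}\label{eq:upper}
    (1+\eta)\log\E e^{sM_\infty/(1+\eta)}\le\sum_xf(h_0(x))+\eta L .
  \end{equation}

  \textit{Upper bound.} Take $h_0=\I_{\{0\}}$ and $s>0$ with
  $s\chi\theta<1$. If $\theta=1$, the function $f(u)=\lambda(su)$
  satisfies \eqref{eq:ode}. If $\theta<1$, choose
  $\theta<\vartheta<\vartheta'\le1$ with $s\chi\vartheta'<1$. By the
  definition of $\theta$ there is $r$ such that, almost surely, every
  interval $[x,x+r]$ contains a site with $h_t<\vartheta$, at all times.
  If $R\ge r$ and $r\delta\le\vartheta'-\vartheta$, then $g_t(x)>0$
  implies $h_t(x)\le\vartheta'$. So \eqref{eq:ode} holds for any $C^3$
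  function equal to $\lambda(su)$ on $[0,\vartheta']$.

  In both cases \eqref{eq:upper}, with a fixed large $L$, gives
  $\E e^{s\tau_0/(1+\eta)}<\infty$. Thus $\E e^{s\tau_0}<\infty$ whenever
  $s\chi\theta<1$. This is the required upper bound. Together with
  Theorem~\ref{th:tail}(ii), it also shows that $\theta>0$.

  \textit{The mass of a long interval.} Let $0<s<1/\chi$,
  $f(u)=\lambda(su)$ and $h_0=\I_{[1,L]}$, so that
  $M_\infty=S_L:=\tau_1+\dots+\tau_L$. We claim that
  \begin{equation}\label{eq:pressure}
    L^{-1}\log\E e^{sS_L}\to\lambda(s).
  \end{equation}
  The upper bound follows from \eqref{eq:upper}. For the lower bound, let
  $\Q$ have density $e^{Z_T}$ on $\fff_T$ for each $T$. Given $\fff_t$,
  the rows at time $t+1$ are independent under $\Q$. The density of the
  row at $x$ is $1+O(o_t(x))$, and it equals $1$ unless
  $o_t(x)\le m\delta$.

  Put $\tilde f(u)=e^{\Lambda u}-1$, and let $\delta\le1/(m\Lambda)$. Let
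  $\underline h$ be the minimum of $h_t$ on $x+K$. By convexity, the
  conditional mean of $F^{\tilde f}_{t+1}(x)$ under $\P$ is at most
  $-c\Lambda^2e^{\Lambda\underline h}o^2$. Passing to $\Q$ changes it by
  at most $C\Lambda e^{\Lambda\underline h}o^2$. So for a large $\Lambda$
  depending only on $f$ and the law of $\pi$,
  \begin{equation}\label{eq:diss}
    \EQ\bigl[F^{\tilde f}_{t+1}(x)\bigm|\fff_t\bigr]\le-o_t(x)^2 .
  \end{equation}
  Summing gives $\EQ\Omega\le\tilde f(1)L$. Each row contributes entropy
  at most $Co^2$, so
  \[
    H=\lim_{T\to\infty}\EQ Z_T\le CL,
  \]
  with $C$ independent of $N$ and $\delta$.

  Now multiply \eqref{eq:diss} by $P\sigma_t(x)=1-g_t(x)$, sum, and apply
  \eqref{eq:cut} to $\tilde f$. This shows that $\EQ\sum_{t,x}(1-g)o^2$ is
  negligible. As $V_t\le o^2$, so is the last term of \eqref{eq:star}.
  Letting $T\to\infty$ in \eqref{eq:star} gives
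  $s\EQ S_L-H\ge L\lambda(s)-C\eta L$. With \eqref{eq:ent}, this
  proves~\eqref{eq:pressure}.

  \textit{Lower bound.} Given $y>1$, choose $s\in(0,1/\chi)$ with
  $\lambda'(s)=y$. By \eqref{eq:pressure} and the differentiability of
  $\lambda$, we have $S_L/L\to y$ in probability under the measure tilted
  by $e^{sS_L}$. Since $\E e^{sS_L}\ge1$, for large $L$
  \[
    \P\bigl(S_L\ge(y-1)L\bigr)\ge\tfrac12e^{-s(y+1)L}
    \ge\tfrac12e^{-(y+1)L/\chi}.
  \]
  Fix $\eta\in(0,1)$ and $0<\vartheta<\theta$. By
  Lemma~\ref{lem:funnel}, further independent steps of the exchange
  bring a fraction $1-\eta$ of this mass into an interval of bounded
  length, with probability at least $e^{-CL}$. By \eqref{eq:theta}, a
  bounded number of steps then brings a fraction $\vartheta$ of it to one
  site, with probability at least $c$. Neither $c$ nor $C$ depends on $y$
  or $L$. Since $\tau$ is a translation invariant fixed point,
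  \[
    \liminf_{u\to\infty}\frac1u\log\P(\tau_0>u)
    \ge-\frac{C+(y+1)/\chi}{\vartheta(1-\eta)(y-1)} .
  \]
  Let $y\to\infty$, and then $\eta\to0$ and $\vartheta\to\theta$.
\end{proof}

Up to a reflection, the case $m=1$ is the neighbour-dependent shift
of~\cite{MZ}, with $b=\pi_1$ distributed according to the division
distribution $G$. It is also the planar $q$-model.

\begin{corollary}\label{cor:shift}
  Let $G$ be non-degenerate with $G((0,1))=1$. The interpoint distance in
  the attractor with unit mean satisfies
  \[
    \lim_{u\to\infty}\frac1u\log\P(\tau_0>u)
    =-\frac{\E b(1-b)}{\theta\,\var b}.
  \]
  If the support of $G$ contains $0$ or $1$, then $\theta=1$. If its
  extreme points are $\beta$ and $1-\beta$, with $0<\beta<1/2$, then
  $\theta=(1-2\beta)/(1-\beta)$.
\end{corollary}

\begin{proof}
  Here $\rho=\var b/(v(1-v))$ is constant, so $\chi=\var b/\E b(1-b)$. Any
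  finite array of values from the support can be approximated with
  positive probability, so we may compute $\theta$ using such arrays.

  Suppose that the support contains $1$. Take $b=1$ on the diagonal
  $x=-t$, and a fixed value $b<1$ elsewhere. Walks starting within
  distance $r$ to the right of the diagonal are caught by it, and carried
  to $(0,0)$, with probability tending to one. So $\theta=1$. The case of
  $0$ is symmetric.

  In the last case, choose $b$ at each point so as to maximise $h_t(x)$,
  starting from $h_0=\I_{\{0\}}$. By induction, the maximal $h_t$ is a
  symmetric unimodal function of $2x+t$. So the optimal walk moves
  $2x+t$ one unit towards zero with probability $1-\beta$. This chain has
  period two and mean return time $1+1/(1-2\beta)$ to zero. From any
  fixed state of the right parity, its probability of being at zero
  therefore tends to $(1-2\beta)/(1-\beta)$. This is also the limit of
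  $\max h_t$. As \eqref{eq:theta} forces $n\ge r$ when $\vartheta>0$, the
  claim follows.
\end{proof}

For $G=\mathrm{B}(r\alpha,(1-r)\alpha)$ the rate is $\alpha$, in agreement
with the Gamma fixed point of~\cite{MZ}. For $b$ equal to $\beta$ or
$1-\beta$ with equal probabilities, it is
$4\beta(1-\beta)^2/(1-2\beta)^3$, whereas the mean-field equation predicts
an infinite rate.

\begin{remark}\label{rem:atom}
  Condition (B2) cannot be dropped. Let
  $G=q\delta_1+(1-q)\delta_{1/2}$ with $q\le1/2$, so that $\chi=q$ and
  $\theta=1$. With probability $q^n$ we have $b=1$ at $n$ consecutive
  points of the diagonal. Given this, the mass it collects from the $n/8$
  sites to its right has mean at least $cn$ and second moment at most
  $Cn^2$, with absolute constants. By the Paley--Zygmund inequality, the
  decay rate is at most $C\log(1/q)$. For small $q$ this is less than
  $1/(\chi\theta)=1/q$.
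\end{remark}

\section{Higher dimensions: a cheaper way to gather mass}
\label{sec:higher}

For $d\ge2$, mass can be gathered along the branches of a thin tree. The
next theorem shows that this destroys the relation between the tail and
the variance, even for proportions bounded away from zero.

Let $K\subset\Z^d$ lie in no affine hyperplane, and let $p$ be a strictly
positive probability vector on $K$. For $0<q\le1/2$, let $\pi=p$ with
probability $1-q$, and $\pi=(p+\delta_j)/2$ with probability $qp_j$,
$j\in K$.

\begin{theorem}\label{th:higher}
  For this sharing distribution the masses $\tau_x$ are uncorrelated,
  with variance $\chi=q/(4-q)$. If $d\ge2$, there is $C$, depending only
  on $p$, such that
  \[
    \liminf_{u\to\infty}\frac1u\log\P(\tau_0>u)\ge-C\log(1/q).
  \]
  For small $q$ the decay rate is therefore smaller than $1/\chi$, and
  \eqref{eq:main} holds for no $\theta\le1$.
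\end{theorem}

\begin{proof}
  The variance of $h(x+\cdot)$ under $p$ is $V(x)+D(x)$, and $V(x)$ is
  $q/4$ times this variance. So $V=\chi D$, and $M_t^2+\chi\|h_t\|^2$ is a
  martingale. By Lemma~\ref{lem:crude},
  $\var M_\infty=\chi\|h_0\|^2$ for all $h_0$. This is the first claim.

  Since $v$ is interior to the convex hull of $K$, there is $c_0>0$ such
  that every unit vector $e$ satisfies $(j-v)\cdot e\le-4c_0$ for some
  $j\in K$. Let $L=2^n$ and work in the frame moving with velocity $v$.
  Place a \emph{marker} at each site of a cube of side $L$. At stage
  $k=0,\dots,n-1$, the markers start at the centres of the dyadic
  subcubes of side $2^k$. They move linearly to the centres of the parent
  cubes, where they merge. The stage takes at most $C2^k$ steps, at speed
  at most $c_0$.

  During stage $k$, prescribe $\pi=(p+\delta_j)/2$ at each point within
  distance $r_0+k^2$ of the markers. Here $j$ is chosen as above for the
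  direction $e$ pointing away from the nearest marker. As $d\ge2$, the
  number of prescribed rows is at most
  \[
    C\sum_k(L/2^k)^d\,2^k(r_0+k^2)^d\le C'L^d .
  \]
  So the prescription has probability at least $(qp_*)^{C'L^d}$.

  On this event, let $Z$ be the distance from the quenched walk to the
  markers; initially $Z=0$. Its increments are bounded. At a prescribed
  point their mean is at most $-c_0/2$, provided $Z$ exceeds a constant.
  So for a small $\alpha>0$, one step maps $e^{\alpha Z}$ to a variable
  with mean at most $(1-c)e^{\alpha Z}+C$. Kill the walk when it leaves
  the prescribed region. The expectation of $e^{\alpha Z}$, on the event
  of not having been killed earlier, is then bounded uniformly in time.
  The probability of killing is at most
  $C\sum_k2^ke^{-\alpha(r_0+k^2)}$, which is less than $1/4$ for large
  $r_0$. The probability of surviving and ending far from the last
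  marker is also less than $1/4$.

  Thus every site of the cube sends at least half of its mass into a
  fixed set of bounded size. As in the proof of
  Theorem~\ref{th:tail}(ii),
  $\P(\tau_0\ge cL^d)\ge c(q)\,(qp_*)^{C'L^d}$, where $c$ and $C'$ do not
  depend on $q$.
\end{proof}

\section{Open problems and generalisations}

Theorem~\ref{th:tail} gives the order of $\log\P(\tau_0>u)$ in every
dimension, but for $d\ge2$ we have not proved that
$u^{-1}\log\P(\tau_0>u)$ converges. We expect that it does. In view of
Theorem~\ref{th:higher}, its limit should solve a variational problem
involving the whole sharing distribution. It would be interesting to
characterise the distributions for which \eqref{eq:main} remains true,
as it does for Dirichlet proportions.

On the line, two questions remain. The first is the rate when (B2)
fails. Remark~\ref{rem:atom} shows that it can be smaller than
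$1/(\chi\theta)$, and one may ask whether this is always so when the
division distribution has an atom at $0$ or $1$. The second is the
prefactor of the exponential, which is a power of $u$ for Gamma masses
and is invisible to our estimates. Finally, our proofs use the finite
range of the exchange, and we do not know what decay of the proportions
at infinity is needed for Theorems~\ref{th:tail} and~\ref{th:rate}.

\end{document}
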